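# Bounding ergodic bubbles in the random-field Heisenberg chain without assumptions on level statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural-network analysis of two-site correlations has indicated that, at strong disorder, ergodic bubbles grow logarithmically in time and have exponentially distributed sizes. We prove both laws as upper bounds for the random-field Heisenberg chain and then strengthen them. The results hold for sufficiently large disorder $W$, arbitrarily long chains, every initial state, and times up to $\exp(W^{1/10})$. In this window the size distribution obeys a bound that does not depend on time. The time-averaged magnetization settles at a power-law rate, including inside and next to resonant regions. An inclusion of $g$ sites with arbitrary fields destroys local memory only over a distance of order $1+g/\log W$. The proofs are self-contained and do not assume limited level attraction.

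*Introduction.* The stability of many-body localization (MBL) [1,2] depends on rare regions of weak disorder. Such a region acts as a bath for its neighbors, and the resulting avalanche either stops or consumes the system [3]. Szołdra, Sierant, Kottmann, Lewenstein and Zakrzewski [4] located these ergodic bubbles by passing two-site correlation functions through an autoencoder. For 24 spins and times up to about 2000, they found a logarithmic growth of the mean bubble size and, at strong disorder, an exponential size distribution. Planted inclusions have since been studied in experiment [5] and numerically [6].

Rigorous results that include the resonant regions of such chains rely on limited level attraction (LLA), an unproved lower bound on many-body level spacings. Following Imbrie [7], two recent works derive MBL at all times from LLA, for chains with random couplings as well as random fields [8,9]. LLA is not needed for chains with heavy-tailed weak links [9], and localization has also been proved in the quantum sun model [10].

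For bounded fields and uniform couplings, less is known unconditionally. Dynamics is slow for nonperturbatively long times [11,12]. The strongest result is due to De Roeck, Giacomin, Huveneers and Prośniak [13]: a segment of $n$ sites is free of resonances and fully localized with probability at least $\exp(-nW^{-c'})$, for some $c'>0$. Such segments act as bottlenecks [14]. However, a bottleneck of $n$ sites protects a spin only for a time exponential in $n$. This argument therefore allows every resonance to keep eroding its surroundings logarithmically.

We show, without LLA, that the erosion stops and does not resume before a stretched-exponential time. Theorem 1, Eq. (5) with its Corollary, and Theorem 3 have, to our knowledge, no earlier unconditional counterpart for this chain. A bound of the form (4) could also be drawn from Ref. [13], for times up to $\exp(W^{c'})$. We obtain it independently, with the explicit exponent $1/10$ and without a diagrammatic expansion.

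*The model.* We use the Hamiltonian of Ref. [4],

$$H=\sum_i \vec S_i\cdot\vec S_{i+1}+\sum_i W_iS_i^z, \tag{1}$$

on a ring of $L\ge W$ spins $1/2$, with independent fields $W_i$ uniform in $[-W,W]$. Throughout, $W$ exceeds an absolute constant $W_0$, and $c,C$ denote positive absolute constants that may change between formulas. We write $\|\cdot\|$ for the operator norm and set

$$Z_x=2S_x^z,\qquad \bar Z_x(t)=\frac1t\int_0^t Z_x(u)\,du,\qquad T_*=\exp(W^{1/10}).$$

*Ergodic bubble detection.* We keep the input of Ref. [4], the correlators $C_{i,d}(t)=\langle S_i^z(t)S_{i+d}^z(t)\rangle$ with $1\le|d|\le2$, and replace the network by a threshold $\theta$. Site $i$ is *active* at time $t$ if

$$|C_{i,d}(u)-C_{i,d}(0)|>\theta\quad\text{for some such } d \text{ and some } u\le t. \tag{2}$$

A *bubble* is a maximal run of active sites. In an $S^z$ product state the correlators start at $\pm1/4$. For $\theta<1/4$, any region in which they relax to the infinite-temperature value $0$ therefore lies inside a bubble. The rule also flags regions that merely oscillate, which only strengthens upper bounds.

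We call site $i$ *frozen up to $t$* if

$$\|Z_x(u)-Z_x\|\le W^{-1/8}\qquad\text{for all } |x-i|\le2,\ 0\le u\le t.$$

For $\theta\ge W^{-1/8}$, a frozen site is inactive in every initial state. Our bounds on unfrozen sites thus apply to rule (2), and to any other detector that classifies nearly constant correlators as nonergodic.

*Dynamics of ergodic bubbles.* The first result says that the fate of a spin is decided early. To cover planted inclusions, we allow the fields on an interval $G$ of $g\ge0$ sites to take arbitrary fixed values. The case $g=0$ is model (1).

**Theorem 1.** *Let $x\notin G$ and $\max(W,e^{30g})\le T\le T_*$. With probability at least $1-T^{-1/6}-W^{-c\log W}$,*

$$\|\bar Z_x(t)-\bar Z_x(T)\|\le T^{-1/6}\qquad\text{for all } T\le t\le T_*^2. \tag{3}$$

The spin need not be frozen. For $T=W^{\log W}$, both the drift and the exceptional probability are smaller than any power of $1/W$. The exceptional set is then far rarer than the resonances, whose density is of order $1/W$.

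The proof has two ingredients. The first extends a Lieb–Robinson bound on a finite segment from short times to all times, using only its level spacing. Doubling the segment repeatedly produces bottlenecks of length up to $W^{1/10}$. The second shows that, for most values of its own field, a spin in *any* system of dimension $N$ reaches its long-time average after a time polynomial in $N$. This replaces LLA: a bubble may have very close levels, but $Z_x$ barely connects them. Complete proofs are in the Supplemental material.

*Distribution of ergodic bubbles.* Let $g=0$, and let $p_n(t)$ be the probability that none of $n$ given consecutive sites is frozen up to $t$. It bounds the probability that a bubble covers those sites.

**Theorem 2.** *For $1\le n\le L$ and $W\le t\le T_*$,*

$$p_n(t)\le\exp\!\left(-c\,n\,\frac{\log^2W}{\log t}\right), \tag{4}$$

$$p_n(t)\le W^{-c\min(\sqrt n,\ \log W)}. \tag{5}$$

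*Conversely, there is an absolute $\theta_0>0$ such that, for the Néel state and $\theta\le\theta_0$, all $n$ sites are active with probability at least $W^{-(n+5)}$.*

Equation (4) contains both observations of Ref. [4] as upper bounds: the tail is exponential, and its decay length is at most logarithmic in time. The converse shows that the tail cannot decay faster than exponentially. Equation (5) does not involve $t$, so the part of the distribution that can still spread logarithmically has weight at most $W^{-c\log W}$.

Let $n_{\rm av}(t)$ be the expected number of active sites divided by the expected number of bubbles.

**Corollary.** *For the Néel state and $W^{-1/8}\le\theta\le\theta_0$, one has $n_{\rm av}(t)\le C$ for all $W\le t\le T_*$.*

The mean size thus stays below an absolute constant while $\log t$ grows to $W^{1/10}$. This is compatible with the fit of Ref. [4], in which the coefficient of $\log t$ decreases exponentially with $W$.

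*Griffiths regions.* We finally plant an inclusion $G$ with arbitrary fields, for example a weakly disordered segment as in Refs. [5,6].

**Theorem 3.** *Let $g\le W^{1/10}/30$. Any given site whose distance from $G$ exceeds $201+6000\,g/\log W$ is frozen up to $T_*$ with probability at least $1-2W^{-0.03}$.*

Up to constants, this is the penetration depth predicted by avalanche theory for a localization length of order $1/\log W$ [3]. Here it follows from the microscopic Hamiltonian, with no random-matrix hypothesis on the inclusion and no assumed integrals of motion around it.

*Summary.* At strong disorder, bubbles in the random-field Heisenberg chain have an exponential tail and a bounded mean size, and avalanches remain arrested up to time $\exp(W^{1/10})$. The result has three limits. It does not prove MBL at infinite time. The constant $W_0$ is not optimized and lies far above the disorder strengths used in simulations. The critical regime and the quasiperiodic potential studied in Ref. [4] are not covered.

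# Supplemental material

Write $H=\sum_xh_xZ_x+\sum_xV_x$, where $V_x=\frac14\sum_{\mu=1}^3\sigma_x^\mu\sigma_{x+1}^\mu$. Each $h_x=W_x/2$ has density at most $1/W$.

For an interval $I$, let $H_I$ collect the terms supported in $I$, and put $O^I(t)=e^{iH_It}Oe^{-iH_It}$. We denote the time average of $Z_x^I$ by $\bar Z_x^I(t)$ and its limit as $t\to\infty$ by $\tau_x^I$. The operator $\tau_x^I$ commutes with $H_I$. Such averages were used as integrals of motion in Ref. [15].

## Propagation through a segment

For $I=[a,b]$ define

$$F_I(t)=\sup_{|u|\le t}\ \max_{\mu,\nu}\big\|[(\sigma_a^\mu)^I(u),\sigma_b^\nu]\big\|.$$

This quantity is symmetric in the two ends and nondecreasing in $t$. It is at most $2$, and equals $2$ for a single site. The following estimates are of Lieb–Robinson type [16].

**Lemma 1.** *If $I$ is the union of adjacent disjoint intervals $I_1,I_2$, then*

$$F_I(t)\le3t(1+t)F_{I_1}(t)F_{I_2}(t). \tag{S1}$$

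*If $x\in\Lambda=[a,b]\subsetneq\Omega$, where $\Omega$ is an interval or the ring, then for $|u|\le t$*

$$\|Z_x^\Omega(u)-Z_x^\Lambda(u)\|\le3(1+t)^2\big(F_{[a,x]}(t)+F_{[x,b]}(t)\big). \tag{S2}$$

*A term is omitted if no bond of $\Omega$ leaves $\Lambda$ on that side.*

*Proof.* Let $\alpha$ and $\alpha^0$ be the evolutions generated by $H_0+V$ and $H_0$. Duhamel's formula reads

$$\alpha_u(A)=\alpha_u^0(A)+i\int_0^u\alpha_{u-s}\big([V,\alpha_s^0(A)]\big)\,ds.$$

Let $\Lambda$ be an interval with right end $b$, and let $J=[y,b]\subset\Lambda$. Let $O$ be supported on the sites $\le y$ of $\Lambda$, and let $B$ be a Pauli matrix at $b$. For $|u|\le t$, removing the bond $V_{y-1}$, if present, gives

$$\|B^\Lambda(-u)-B^J(-u)\|\le\tfrac34tF_J(t).$$

Expand $O=\sum_{\mu=0}^3O_\mu\sigma_y^\mu$, where $O_\mu$ acts to the left of $y$ and $\|O_\mu\|\le\|O\|$. Then $\|[O,B^J(-u)]\|\le3\|O\|F_J(t)$. Together these give

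$$\|[O^\Lambda(u),B]\|=\|[O,B^\Lambda(-u)]\|\le3(1+t)\|O\|F_J(t). \tag{S3}$$

For (S1), let $V$ be the bond joining $I_1$ to $I_2$, and let $A,B$ be Pauli matrices at the left and right ends of $I$. The term $A^{I_1}(u)$ commutes with $B$. The operator $[V,A^{I_1}(s)]$ has norm at most $\frac34F_{I_1}(t)$ and is supported on $I_1$ and the first site of $I_2$. Apply (S3) to it with $J=I_2$, and integrate over $s$.

For (S2), let $V$ be the sum of the bonds leaving $\Lambda$. By (S3),

$$\|[V_b,Z_x^\Lambda(s)]\|\le\tfrac94(1+t)F_{[x,b]}(t),$$

and likewise on the left. Integration over $s$ completes the proof. ∎

We record two consequences of (S1) and $F\le2$. Adding one site at a time gives

$$F_I(t)\le2(12t)^{|I|-1} \tag{S4}$$

for $t\le1$, and for $t>1$ this bound is trivial. For any subinterval $J\subset I$, at most two applications give

$$F_I(t)\le36(1+t)^4F_J(t). \tag{S5}$$

Joining segments multiplies their transmissions but raises the power of $t$. The next lemma restores linear growth. Its treatment of close pairs of frequencies follows Ingham-type inequalities [17].

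**Lemma 2.** *Let a Hamiltonian on $\mathbb C^N$ have simple spectrum with all spacings at least $\Delta$. Suppose that $\|[A(t),B]\|\le M(1+\Delta|t|)^p$ for all real $t$. Then, with $K_p\ge1$ depending only on $p$,*

$$\|[A(t),B]\|\le K_pN^2M(1+\Delta|t|).$$

*Proof.* In the eigenbasis, the $(j,l)$ entry of the commutator is

$$f(t)=\sum_kA_{jk}B_{kl}e^{i(E_j-E_k)t}-\sum_kB_{jk}A_{kl}e^{i(E_k-E_l)t}.$$

Its frequencies belong to two families, each of which is $\Delta$-separated. Group consecutive distinct frequencies whenever their distance is below $\Delta/2$. No group has three members, because two of three consecutive members would belong to one family and be closer than $\Delta$. So there are at most $2N$ groups. Each lies within $\Delta/4$ of its midpoint $\omega_q$, and every other frequency is at least $\Delta/2$ from $\omega_q$.

Fix a smooth function $\chi$ equal to $1$ on $[-\frac14,\frac14]$ and vanishing outside $(-\frac12,\frac12)$. Write $\chi(v)=\int\kappa(s)e^{ivs}ds$, with $\kappa$ a Schwartz function. The part of $f$ belonging to group $q$ is

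$$f_q(t)=\int\kappa(s)\,e^{-i\omega_qs/\Delta}f(t+s/\Delta)\,ds.$$

Hence $|f_q(0)|$ and $|f_q(1/\Delta)|$ are at most $K'M$, where $K'=\int|\kappa(s)|(2+|s|)^pds$.

A group with one frequency has constant modulus. For a group with two, write

$$f_q(t)=e^{i\omega t}\big[a_0+a_1(e^{i\delta t}-1)\big],\qquad 0<\delta<\Delta/2.$$

The two values just bounded give $|a_0|\le K'M$ and $|a_1||e^{i\delta/\Delta}-1|\le2K'M$. Since $|e^{i\delta/\Delta}-1|\ge\delta/(2\Delta)$, we get $|a_1|\delta\le4K'M\Delta$. In both cases $|f_q(t)|\le4K'M(1+\Delta|t|)$.

Sum over the groups, and bound the operator norm by $N$ times the largest entry. ∎

## Averaging over a single field

Let $H(h)=H_0+hZ$ act on $\mathbb C^N$, with $H_0,Z$ Hermitian and $\|Z\|\le1$. Order its eigenvalues as $E_1\le\dots\le E_N$. In an eigenbasis, define

$$\Phi(h)=\sum_{j,l:\ E_j\ne E_l}\frac{|Z_{jl}|^2}{|E_j-E_l|}.$$

The next lemma plays the role that Wegner's estimate [18] has in single-particle localization. It assumes nothing about $H_0$.

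**Lemma 3.** *(i) $\int_{\mathbb R}\Phi(h)\,dh\le2N^2$.*

*(ii) For each $k<N$, the set of $h$ with $E_{k+1}-E_k<\Delta$ and $|E'_{k+1}-E'_k|\ge1$ has Lebesgue measure at most $12N\Delta$.*

*Proof.* By Ky Fan's principle, $\Sigma_k=E_1+\dots+E_k$ is the minimum of $\operatorname{tr}PH(h)$ over orthogonal projections $P$ of rank $k$. It is therefore concave in $h$, with $|\Sigma_k'|\le N$. In particular, $\Sigma_k'$ has total variation at most $2N$.

Away from a discrete set of crossings, the eigenvalues and eigenvectors can be chosen analytic [19]. Differentiating the eigenvalue equation shows that $Z_{jl}=0$ between distinct branches that coincide identically. Second-order perturbation theory then gives

$$-\Sigma_k''=2\sum_{j\le k<l,\ E_j\ne E_l}\frac{|Z_{jl}|^2}{E_l-E_j}.$$

Every pair $j<l$ occurs for at least one $k$. Thus $\Phi\le\sum_k(-\Sigma_k'')$ almost everywhere, and integration proves (i).

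For (ii), put $D=E_{k+1}-E_k=\Sigma_{k+1}-2\Sigma_k+\Sigma_{k-1}$, with $\Sigma_0=0$. Then $|D'|\le2$, and $D'$ has total variation at most $8N$. With $\phi=\min(D,\Delta)$, integration by parts on any bounded interval gives

$$\int\mathbf 1_{D<\Delta}\,(D')^2\,dh=\int\phi'D'\,dh\le4\Delta+8N\Delta\le12N\Delta.\qquad∎$$

Let $\Phi_{x,I}$ denote $\Phi$ for the Hamiltonian $H_I$ and $Z=Z_x$. Average over $h_x$ alone. Whatever the other fields are, Markov's inequality gives

$$\mathbb P(\Phi_{x,I}>\lambda)\le\frac{2\cdot4^{|I|}}{W\lambda}. \tag{S6}$$

Time averaging multiplies an entry of frequency $\omega\ne0$ by a factor whose squared modulus is at most $\min(1,4/(t\omega)^2)\le2/(t|\omega|)$. Bounding the operator norm by the Hilbert–Schmidt norm yields

$$\|\bar Z_x^I(t)-\tau_x^I\|\le\sqrt{2\Phi_{x,I}/t}. \tag{S7}$$

## Construction of bottlenecks

In this section all fields are random, and $\gamma=0.03$. An interval $I$ is a *bottleneck* if

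$$F_I(t)\le W^{-\gamma|I|}(1+t)\qquad\text{for all } t\ge0.$$

It is *polarized* if $\|Z_x-\tau_x^I\|\le W^{-1/7}$ for all $x\in I$.

An interval $J$ with $|J|\le W^{1/10}$ is *good* if every subinterval $I\subset J$ satisfies the following conditions.

- **(G1)** If $100\le|I|<200$, all level spacings of $H_I$ are at least $W^{0.85}$.
- **(G2)** $\Phi_{x,I}\le4^{|I|}W^{-1/2}$ for all $x\in I$.
- **(G3)** If $I$ is polarized, all level spacings of $H_I$ are at least $4^{-|I|}$.

Goodness depends only on the fields in $J$, so disjoint intervals are good independently.

**Lemma 4.** *An interval $J$ with $|J|\le W^{1/10}$ is good with probability at least $1-W^{-\gamma}$.*

*Proof.* For (G1), the difference between two levels of $\sum_{x\in I}h_xZ_x$ has density at most $1/(2W)$. The exchange terms move each level by less than $150$. Each of the at most $100|J|$ intervals therefore fails with probability at most $CW^{-0.15}$. The total is at most $CW^{-0.05}$.

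For (G2), there are at most $|J|^3$ pairs $(x,I)$. By (S6), the total is at most $2W^{-0.2}$.

For (G3), let $n=|I|$ and $N=2^n$. The spectrum of $H_I$ is almost surely simple. Indeed, its discriminant is a polynomial in the fields that does not vanish at $h_x=\lambda2^x$ for large $\lambda$.

Suppose that $I$ is polarized. Let $\psi$ be a normalized eigenvector and $z_x=\langle\psi|Z_x|\psi\rangle$. Since $\tau_x^I\psi=z_x\psi$,

$$1-z_x^2=\|(Z_x-\tau_x^I)\psi\|^2\le W^{-2/7}.$$

So $\psi$ has weight at least $1-nW^{-2/7}/2>1/2$ on the configuration $(\operatorname{sgn}z_x)_{x\in I}$. Two orthogonal vectors cannot both have weight above $1/2$ on one configuration. Consecutive eigenvectors therefore have opposite signs at some site $x$. The Hellmann–Feynman formula then gives $|\partial_{h_x}(E_{k+1}-E_k)|\ge1$.

Apply Lemma 3(ii) with $\Delta=4^{-n}$, and sum over $k$ and $x$. The interval $I$ violates (G3) with probability at most $12nN^2\Delta/W=12n/W$. The total over $I$ is at most $12W^{-0.7}$.

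The three totals add up to less than $W^{-0.03}$. ∎

**Proposition 5.** *If $J$ is good, every subinterval of $J$ is polarized, and every subinterval of at least $100$ sites is a bottleneck.*

*Proof.* Put $K=3K_4$. We show by induction on $n=|I|$ that each $I\subset J$ is polarized and, if $n\ge100$, satisfies

$$F_I(t)\le\beta_n(1+4^{-n}t),\qquad\beta_n=K^{-1}\big(Q\,2^{8\lceil\log_2n\rceil}W^{-0.833}\big)^n. \tag{S8}$$

Here $Q$ is an absolute constant fixed in Step 2. Since $n\le W^{1/10}$, we have $\beta_n\le(2^8QW^{-0.033})^n\le W^{-\gamma n}$. Thus (S8) makes $I$ a bottleneck.

*Step 1: polarization.* Fix $x\in I$. For $r\ge100$ put $\Lambda_r=I\cap[x-r,x+r]$ and $\tau_r=\tau_x^{\Lambda_r}$.

The bound $\|[H_{\Lambda_r},Z_x]\|\le2$ gives $\|\bar Z_x^{\Lambda_r}(t)-Z_x\|\le t$. Use this with (S7) and (G2) at $t=W^{-1/6}$:

$$\|Z_x-\tau_{100}\|\le t+CW^{-1/4}t^{-1/2}\le CW^{-1/6}.$$

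If $\Lambda_{r+1}$ extends $\Lambda_r$ to the right, then $[x,x+r]$ is a proper subinterval of $I$ with more than $100$ sites. By induction it is a bottleneck. The same holds on the left. For $u\le t_r=W^{r/200}$, (S2) therefore gives

$$\|Z_x^{\Lambda_{r+1}}(u)-Z_x^{\Lambda_r}(u)\|\le6(1+t_r)^3W^{-\gamma r}\le48\,t_r^{-3}.$$

Average over $u\le t_r$ and apply (S7) and (G2) in both intervals:

$$\|\tau_{r+1}-\tau_r\|\le48\,t_r^{-3}+C\,4^rW^{-1/4}t_r^{-1/2}.$$

The sum over $r\ge100$ is at most $CW^{-1/4}$. Since $\Lambda_r=I$ for large $r$, we obtain $\|Z_x-\tau_x^I\|\le CW^{-1/6}\le W^{-1/7}$.

*Step 2: the range $100\le n<200$.* Put $\Delta=W^{0.85}$. By (S4),

$$F_I(t)\le2(12/\Delta)^{n-1}(1+\Delta t)^{n-1}.$$

Lemma 2 applies by (G1) and gives $F_I(t)\le C\Delta^{-(n-2)}(1+t)$. In this range $0.85(n-2)\ge0.833n$, and $1+t\le4^{200}(1+4^{-n}t)$. So (S8) holds for a sufficiently large absolute $Q$.

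*Step 3: doubling, for $n\ge200$.* By Step 1 and (G3), the level spacings of $H_I$ are at least $\Delta=4^{-n}$. Split $I$ into parts of lengths $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. By (S1) and induction,

$$F_I(t)\le3(1+t)^2\beta_{n_1}\beta_{n_2}(1+4^{-n_1}t)(1+4^{-n_2}t)\le3\cdot4^{3n}\beta_{n_1}\beta_{n_2}(1+\Delta t)^4.$$

Lemma 2, with $N^2=4^n$, gives

$$F_I(t)\le K2^{8n}\beta_{n_1}\beta_{n_2}(1+\Delta t).$$

Both parts satisfy $\lceil\log_2n_j\rceil\le\lceil\log_2n\rceil-1$. The prefactor is therefore at most $\beta_n$. ∎

**Lemma 6.** *If $J=[i-r,i+r]$ is good and $r\ge200$, then, whatever the fields outside $J$,*

$$\|Z_x(u)-Z_x\|\le3W^{-1/7}\qquad\text{for } |x-i|\le2,\ 0\le u\le W^{r/200}.$$

*Proof.* The operator $\tau_x^J$ commutes with $H_J$, so polarization gives $\|Z_x^J(u)-Z_x\|\le2W^{-1/7}$. The intervals $[i-r,x]$ and $[x,i+r]$ are bottlenecks of length at least $r-1$. By (S2),

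$$\|Z_x(u)-Z_x^J(u)\|\le48\,W^{3r/200-\gamma(r-1)}\le W^{-1/7}.\qquad∎$$

## Saturation of the magnetization

*Proof of Theorem 1.* At each time scale we enclose $x$ between two bottlenecks. The region between them may contain arbitrary resonances.

Put $\rho=W^{\gamma/14}$ and $u_s=\rho^s$. Let $m$ be the largest integer with $16^m\le\rho^{1/4}$, so that $m\ge(\log\rho)/12$. Let $s_1$ be the least integer with $u_{s_1}>T$, and $s_2$ the least with $u_{s_2}\ge T_*^2$. Then $100\le s_1\le s_2\le W^{1/10}$.

For $s_1\le s\le s_2$ let $\Lambda_s=[x-ms,x+ms]$. This is a proper interval of the ring because $L\ge W$. Divide the sites on each side of $x$ into $m$ blocks of length $s$.

Since $s>\log T/\log\rho$ and $g\le(\log T)/30$, the number of blocks on one side that meet $G$ is at most

$$g/s+2\le(\log\rho)/30+2\le m/2.$$

By Lemma 4 and independence, both sides contain a good block for every $s$, except with probability at most

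$$2s_2W^{-\gamma m/2}\le W^{-c\log W}.$$

Next, $4^{|\Lambda_s|}=4\cdot16^{ms}\le4u_s^{1/4}$. The field $h_x$ is random because $x\notin G$. By (S6), we have $\Phi_{x,\Lambda_s}\le u_s^{1/2}$ for every $s$, except with probability at most

$$\sum_{s\ge s_1}u_s^{-1/4}\le2T^{-1/4}\le T^{-1/6}.$$

Assume that both events hold. By Proposition 5, (S5) and (S2), for $u\le u_s$,

$$\|Z_x(u)-Z_x^{\Lambda_s}(u)\|\le216(1+u_s)^7W^{-\gamma s}\le Cu_s^{-7}.$$

For $t\in[u_{s-1},u_s]$ we have $t\ge u_s^{0.99}$. Then (S7) gives

$$\|\bar Z_x(t)-\tau_x^{\Lambda_s}\|\le Cu_s^{-7}+\sqrt2\,u_s^{-0.245}\le u_s^{-1/5}.$$

Any two values of $\bar Z_x$ on $[u_{s-1},u_s]$ thus differ by at most $2u_s^{-1/5}$. These time intervals share endpoints and cover $[T,T_*^2]$. Hence

$$\|\bar Z_x(t)-\bar Z_x(T)\|\le\sum_{s\ge s_1}2u_s^{-1/5}\le4T^{-1/5}\le T^{-1/6}.\qquad∎$$

**Lemma 7.** *Let $W\le T\le T_*$. Suppose that (3) holds and that $\|Z_x(u)-Z_x\|\le3W^{-1/7}$ for $u\le T$. Then $\|Z_x(u)-Z_x\|\le W^{-1/8}$ for $u\le T_*$.*

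*Proof.* The operator $Y=\bar Z_x(T_*^2)$ satisfies $\|Y-Z_x\|\le3W^{-1/7}+T^{-1/6}\le4W^{-1/7}$. Shifting the averaging window gives $\|Y(u)-Y\|\le2u/T_*^2$. For $u\le T_*$ we conclude that

$$\|Z_x(u)-Z_x\|\le8W^{-1/7}+2/T_*\le W^{-1/8}.\qquad∎$$

## Bubble sizes and planted inclusions

*Proof of Theorem 2.* Put $r=\lceil200\log t/\log W\rceil$. Then $r\ge200$ and $2r+1\le W^{1/10}$. We can place

$$k=\max\big(1,\lfloor n/(2r+1)\rfloor\big)\ge n/(4r+2)$$

disjoint intervals of radius $r$ with centers among the $n$ sites. By Lemma 4, at least one is good except with probability $W^{-\gamma k}$. By Lemma 6, its center is frozen up to $t$. This proves (4).

Since $p_n$ is nonincreasing in $n$, it suffices to prove (5) for $n\le\log^2W$. Run the preceding argument at the time $T=W^{\sqrt n}\le T_*$. Except with probability $W^{-c\sqrt n}$, the five spins around one of the $n$ sites obey the bound of Lemma 6 up to $T$.

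Now apply Theorem 1 to all of the at most $n+4$ spins within distance $2$ of the given sites. Equation (3) holds for all of them except with probability

$$(n+4)\big(W^{-\sqrt n/6}+W^{-c\log W}\big).$$

On the intersection of these events, Lemma 7 shows that one of the sites is frozen up to $T_*$. Because $\sqrt n\le\log W$, the exceptional probabilities add up to at most $W^{-c\sqrt n}$, after decreasing $c$. This proves (5).

For the converse, start from the Néel state. To leading order in $u$, each bond flips with probability $u^2/4$. Only flips on $(i-1,i)$ and $(i+1,i+2)$ change $S_i^zS_{i+1}^z$, and each raises it by $1/2$. Hence

$$C_{i,1}(u)-C_{i,1}(0)=u^2/4+R(u),\qquad|R(u)|\le\tfrac{u^3}{6}\big\|[H,[H,[H,S_i^zS_{i+1}^z]]]\big\|.$$

The triple commutator involves only the fields on $[i-2,i+3]$. If these satisfy $|W_j|\le1$, then $|R(u)|\le Cu^3$. At a fixed small time $u_0\le1$, the change then exceeds an absolute constant $\theta_0>0$. For $n$ consecutive sites we need this condition on at most $n+5$ fields, which has probability at least $W^{-(n+5)}$. ∎

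*Proof of the Corollary.* Let $\nu_n$ be the expected number of bubbles of length $n$, divided by $L$. Then $\nu_n\le p_n(t)$ and $n_{\rm av}=\sum n\nu_n/\sum\nu_n$. The converse in Theorem 2, applied to one site, gives $\sum n\nu_n\ge W^{-6}$.

Use (5) for $n\le W^{1/5}$ and (4) for larger $n$:

$$\sum_{n>n_0}n\nu_n\le\sum_{n>n_0}nW^{-c\sqrt n}+W^{2/5-c\log W}+\sum_{n>W^{1/5}}n\,e^{-cnW^{-1/10}}.$$

For a sufficiently large absolute $n_0$, the right side is at most $W^{-6}/2$. Therefore

$$\sum_n n\nu_n\le2\sum_{n\le n_0}n\nu_n\le2n_0\sum_n\nu_n.\qquad∎$$

*Proof of Theorem 3.* Put $T=\max(W,e^{30g})\le T_*$ and

$$r=\lceil200\log T/\log W\rceil\le201+6000\,g/\log W.$$

The interval of radius $r$ around the given site avoids $G$, so it is good with probability at least $1-W^{-\gamma}$. Apply Lemma 6, Theorem 1 and Lemma 7 to its five central spins. The total exceptional probability is at most

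$$W^{-\gamma}+5\big(W^{-1/6}+W^{-c\log W}\big)\le2W^{-0.03}.\qquad∎$$
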